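\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gu}{\mathfrak{u}}
\newcommand{\hgu}{\widehat{\mathfrak{u}}}
\newcommand{\der}{\partial}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Lie algebras of triangular polynomial derivations: their ideals and factor algebras via an ordered grading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Short, self-contained proofs are given of two theorems of Bavula on the Lie algebras $\gu_n$ of triangular polynomial derivations: the classification of their ideals and the isomorphism criterion for their factor algebras. The algebra $\gu_n$ is viewed as graded by negative elements of the lexicographically ordered group $\Z^n$. Each theorem then comes down to the degree of a single commutator, and no induction on $n$ is needed.

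$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item An ordered grading of the Lie algebra $\gu_n$.
\item The ideals of the Lie algebra $\gu_n$.
\item Isomorphisms between factor algebras of the Lie algebras $\gu_n$.
\item The Lie algebras $\gu_\infty$ and $\hgu_\infty$.
\end{enumerate}
\end{abstract}

\section{Introduction}

The following notation is fixed: $K$ is a field of characteristic zero; $\N:=\{0,1,\ldots\}$; $P_i:=K[x_1,\ldots,x_i]$ and $P_0:=K$; $\der_i:=\der/\der x_i$; for $n\geq 2$,
$$\gu_n:=\bigoplus_{i=1}^nP_{i-1}\der_i$$
is the {\em Lie algebra of triangular polynomial derivations}; $\omega$ is the least infinite ordinal, $\omega^k i$ is the sum of $i$ copies of $\omega^k$, and
$$\delta_n:=\omega^{n-1}+\omega^{n-2}+\cdots+\omega+1.$$
The monomial basis of $\gu_n$ carries a well-ordering of type $\delta_n$ (Section \ref{GR}). For $0\leq\lambda\leq\delta_n$, the span of its initial segment of type $\lambda$ is denoted by $I_\lambda$.

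The aim of this paper is to give simpler proofs of the main results of Bavula's paper \cite{Bav}.

\begin{itemize}
\item (Theorem \ref{ideals}; \cite[Theorem 3.3]{Bav}) {\em The ideals of $\gu_n$ are precisely the spaces $I_\lambda$, $0\leq\lambda\leq\delta_n$.}

\item (Corollary \ref{central}; \cite[Theorem 3.6, Corollary 3.7]{Bav}) {\em These ideals are characteristic, and they are the terms of the transfinite ascending central series of $\gu_n$.}

\item (Theorem \ref{iso}; \cite[Theorem 5.1, Corollary 5.2]{Bav}) {\em The factor algebras of $\gu_n$ of dimension greater than one are the algebras $\gu_n/I_\lambda$ with
$$\lambda=\omega^{n-1}+\cdots+\omega^s+\omega^{s-2}i+\nu,\qquad 2\leq s\leq n,\quad i\in\N,\quad 0\leq\nu<\omega^{s-2}.$$
Two such algebras, for equal or different $n$, are isomorphic iff they have the same pair $(s,\nu)$.}
\end{itemize}

{\bf The idea of the proofs}. Give the derivation $x_1^{a_1}\cdots x_{i-1}^{a_{i-1}}\der_i$ its degree $(a_1,\ldots,a_{i-1},-1,0,\ldots,0)$ in $\Z^n$. The ordering of the basis used in \cite{Bav} turns out to be the restriction of an ordering of the {\em group} $\Z^n$. Unlike ordinal degrees, these degrees add under commutators, and they treat all the summands $P_{i-1}\der_i$ at once. For any two degrees $b<a$, one explicit commutator lowers $a$ without taking it below $b$ (Lemma \ref{descent}), and this classifies the ideals. An isomorphism of factor algebras, once they are suitably normalized, preserves all large degrees. The least surviving basis element is a commutator of two elements of large degree, and this gives the criterion.

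{\bf Earlier work}. In \cite{Bav}, the ideals are found by a double induction, on $n$ and on the ordinal degree, with five cases and iterated commutators. The criterion is obtained there by another induction on $n$, estimates of uniserial dimensions and a computation of centralizers, and different values of $n$ are compared afterwards. Our Section \ref{IS} keeps three ingredients of that proof: the epimorphism $f$ of \cite[Lemma 5.3]{Bav}, the invariance of the position of an ideal in the chain of ideals, and the relation $[p\der_{s-1},x_{s-1}\der_s]=p\der_s$. The inequality for the degree of a commutator replaces the centralizers.

The $\Z^n$-grading is standard. It is noted in \cite[Section 2]{Bav}, and formula (\ref{bracket}) below is a case of \cite[Lemma 2.1]{AGL}. Aragona, Gavioli and Nozzi \cite{AGN} study the analogue of $\gu_n$ over an integral domain and a corresponding iterated wreath product, and identify the homogeneous ideals with the terms of the central series. They use ordinal degrees and induction on $n$. The closest relative of Lemma \ref{descent} is in \cite[Section 3]{AGN}, where, within the last base subgroup, a commutator is likewise chosen according to the last exponent at which two monomials differ. Taking a counterexample with least leading term is the usual device from the theory of Gr\"obner bases. No result of these papers is assumed below.

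\section{An ordered grading of the Lie algebra $\gu_n$}\label{GR}

In this section, the degree function and the ideals $I_\lambda$ are defined.

{\bf Weights}. For $a,b\in\Z^n$, write $a>b$ if $a\neq b$ and $a_k>b_k$ for the largest $k$ with $a_k\neq b_k$. This total ordering is compatible with addition. A {\em weight of level $i$}, where $1\leq i\leq n$, is a vector
$$a=(a_1,\ldots,a_{i-1},-1,0,\ldots,0),\qquad a_1,\ldots,a_{i-1}\in\N.$$
Let $\Phi_n$ be the set of all weights. The elements
$$X_a:=x_1^{a_1}\cdots x_{i-1}^{a_{i-1}}\der_i,\qquad a\in\Phi_n,$$
are a basis of $\gu_n$. Every weight is $<0$, and weights of higher level are smaller. The set $\Phi_n$ is well-ordered, being a subset of the lexicographic power $\{-1,0,1,\ldots\}^n$.

If $c$ has level $k$ and $a$ has level $i$ then
\begin{equation}\label{bracket}
[X_c,X_a]=(a_k-c_i)X_{a+c},
\end{equation}
where the right-hand side means $0$ if $a_k=c_i$. Indeed, for $k<i$ we have $c_i=0$, and (\ref{bracket}) is the rule $[p\der_k,q\der_i]=p\,\der_k(q)\der_i$ for $p\in P_{k-1}$, $q\in P_{i-1}$. The case $k>i$ follows by skew-symmetry, and for $k=i$ both sides vanish.

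{\bf The degree}. For $0\neq u\in\gu_n$, let $\deg u$ be the largest weight $a$ such that $X_a$ occurs in $u$, and let $\deg 0:=-\infty$. By (\ref{bracket}) and the compatibility of the ordering with addition,
\begin{equation}\label{deg}
\deg[u,v]\leq\deg u+\deg v,\quad\text{with equality if $u,v\neq0$ and }[X_{\deg u},X_{\deg v}]\neq0.
\end{equation}
Since weights are negative, it follows that for every weight $b$ the space
$$J_b:=\{u\in\gu_n\mid\deg u<b\}=\bigoplus_{a<b}KX_a$$
is an ideal of $\gu_n$.

{\bf Ordinal notation}. Let $|b|$ be the order type of $\{a\in\Phi_n\mid a<b\}$. The weights of level $j$ have order type $\omega^{j-1}$. So $\Phi_n$ has order type $\delta_n$ and, for $b$ of level $s$,
\begin{equation}\label{pos}
|b|=(\omega^{n-1}+\cdots+\omega^s)+(\omega^{s-2}b_{s-1}+\cdots+\omega b_2+b_1),
\end{equation}
the first sum being empty for $s=n$ and the second for $s=1$. For $0\leq\lambda\leq\delta_n$, put $I_\lambda:=\bigoplus_{|a|<\lambda}KX_a$. These are the ideals $I_\lambda$ of \cite{Bav}, and
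$$I_{|b|}=J_b,\qquad I_{|b|+1}=\{u\in\gu_n\mid\deg u\leq b\},\qquad I_{\delta_n}=\gu_n.$$

\section{The ideals of the Lie algebra $\gu_n$}\label{ID}

In this section, it is shown that $\gu_n$ has no further ideals (Theorem \ref{ideals}).

\begin{lemma}\label{descent}
For all weights $b<a$, there is a weight $c$ such that $[X_c,X_a]\neq0$ and $b\leq a+c<a$.
\end{lemma}

{\it Proof}. Let $k$ be the largest index with $a_k\neq b_k$, so that $a_k>b_k$, and take the weight
$$c:=(b_1+1,\ldots,b_{k-1}+1,-1,0,\ldots,0).$$
All coordinates of $a$ are $\geq-1$, so $a+c\geq b$ holds in every coordinate. Also $a+c<a$, since $c<0$. Let $i$ be the level of $a$. Then $k\neq i$, because $a_k>b_k\geq-1$. If $k<i$ then $b_i=a_i=-1$, hence $a_k>b_k\geq0=c_i$. If $k>i$ then $a_k=0$ and $b_k=-1$, hence $c_i>b_i\geq0=a_k$. So $a_k\neq c_i$, and $[X_c,X_a]\neq0$ by (\ref{bracket}), as $K$ has characteristic zero. $\Box$

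\begin{theorem}\label{ideals}
\begin{enumerate}
\item The map $\lambda\mapsto I_\lambda$ is an order isomorphism from $[0,\delta_n]$ onto the set of all ideals of $\gu_n$.
\item The Lie algebra $\gu_n$ is uniserial (its ideals form a chain) and Artinian, and it is not Noetherian. Its chain of ideals has length $\delta_n$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. Only surjectivity needs proof. Let $I\neq\gu_n$ be an ideal, and let $b$ be the least weight with $X_b\notin I$. Then $J_b\subseteq I$. Suppose that $I\neq J_b$, and choose $u\in I\setminus J_b$ of least degree $a$. We have $a\geq b$, and $a=b$ would give $X_b\in Ku+J_b\subseteq I$. So $a>b$. Take $c$ as in Lemma \ref{descent}. By (\ref{deg}), the element $[X_c,u]$ of $I$ has degree $a+c$, and $b\leq a+c<a$. This contradicts the choice of $u$. Therefore $I=J_b=I_{|b|}$.

2. This follows from statement 1, since $\delta_n$ is infinite. $\Box$

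\medskip

{\em Remark}. The {\em length} of a well-ordered chain with a last term is the position of that term, counting from $0$. This is the value stated in \cite{Bav} for the uniserial dimension ${\rm u.dim}(\gu_n)$. There the chain $[1,\delta_n]$ of nonzero ideals is counted as $\delta_n$, although its order type is, strictly speaking, $\delta_n+1$.

\medskip

The {\em central series} of $\gu_n$ is defined as follows: $Z^{(0)}:=0$, $Z^{(\lambda+1)}/Z^{(\lambda)}$ is the centre of $\gu_n/Z^{(\lambda)}$, and unions are taken at limit ordinals. The {\em central dimension} ${\rm c.dim}(\gu_n)$ is the least ordinal at which the series becomes constant.

\begin{corollary}\label{central}
$Z^{(\lambda)}=I_\lambda$ for all $\lambda\leq\delta_n$. Hence ${\rm c.dim}(\gu_n)=\delta_n$, and every ideal of $\gu_n$ is invariant under all automorphisms of $\gu_n$.
\end{corollary}

{\it Proof}. Let $\lambda<\delta_n$. Since weights are negative, the line $I_{\lambda+1}/I_\lambda$ is central in $\gu_n/I_\lambda$, by (\ref{deg}). It is the whole centre, because the subspaces of the centre are ideals and so form a chain. As $I_0=0$ and $I_\lambda=\bigcup_{\mu<\lambda}I_\mu$ at limit ordinals, the ideals $I_\lambda$ satisfy the recursion that defines $Z^{(\lambda)}$. $\Box$

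\section{Isomorphisms between factor algebras of the Lie algebras $\gu_n$}\label{IS}

In this section, the isomorphism criterion is proved for all $n$ and $m$ simultaneously. By (\ref{pos}), every ordinal $\lambda\leq\delta_n$ can be written in exactly one way in one of the forms
\begin{itemize}
\item[(a)] $\lambda=\omega^{n-1}+\cdots+\omega^s+\omega^{s-2}i+\nu$, where $2\leq s\leq n$, $i\in\N$ and $0\leq\nu<\omega^{s-2}$ (for $s=n$ this reads $\lambda=\omega^{n-2}i+\nu$);
\item[(b)] $\lambda=\omega^{n-1}+\cdots+\omega+\varepsilon$, where $\varepsilon\in\{0,1\}$.
\end{itemize}
Define the {\em type} of the ideal $I_\lambda$ of $\gu_n$ to be the pair $(s,\nu)$ in case (a) and the number $\varepsilon$ in case (b). In case (a), $I_\lambda=J_b$ for a weight $b$ of level $s$ with $b_{s-1}=i$, and $\nu$ encodes $b_1,\ldots,b_{s-2}$.

\begin{theorem}\label{iso}
Let $n,m\geq2$, and let $I$ and $I'$ be ideals of $\gu_n$ and $\gu_m$ respectively.
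\begin{enumerate}
\item $\gu_n/I\simeq\gu_m/I'$ iff $I$ and $I'$ have the same type.
\item $\gu_n/I\simeq\gu_n$ iff $I=I_{\omega^{n-2}i}$ for some $i\in\N$.
\end{enumerate}
\end{theorem}

For $n=m$ this is \cite[Theorem 5.1]{Bav}, and for $n<m$ it is \cite[Corollary 5.2]{Bav}. The next lemma supplies the isomorphisms.

\begin{lemma}\label{shift}
If an ideal $I$ of $\gu_n$ has type $(s,\nu)$ then $\gu_n/I\simeq\gu_s/I_\nu$.
\end{lemma}

{\it Proof}. The ideal $I$ contains all $X_a$ of level $>s$, so $\gu_n/I\simeq\gu_s/(\gu_s\cap I)$. We may therefore assume that $n=s$ and $I=I_{\omega^{s-2}i+\nu}$. Write $\gu_s=\gu_{s-1}\oplus P_{s-1}\der_s$, where $\gu_1:=K\der_1$. In this decomposition,
$$[u+p\der_s,\,v+q\der_s]=[u,v]+(u(q)-v(p))\der_s.$$
The operator $\der_{s-1}$ on $P_{s-1}$ is surjective and commutes with all elements of $\gu_{s-1}$. Hence
$$f:\gu_s\to\gu_s,\qquad u+p\der_s\mapsto u+\der_{s-1}(p)\der_s,$$
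is a Lie algebra epimorphism.

Let $b$ be any weight of level $s$, and let $e:=(0,\ldots,0,1,0)\in\Z^s$. The map $f$ is the identity on $\gu_{s-1}$. On level $s$, it kills the $X_a$ with $a_{s-1}=0$, all of which lie in $J_{b+e}$, and sends every other $X_a$ to a nonzero multiple of $X_{a-e}$. Thus $f^{-1}(J_b)=J_{b+e}$, and so $\gu_s/J_{b+e}\simeq\gu_s/J_b$. Starting from the weight $b$ with $|b|=\nu$ and applying this $i$ times, we get $\gu_s/I=\gu_s/J_{b+ie}\simeq\gu_s/I_\nu$. $\Box$

\medskip

{\bf Proof of Theorem \ref{iso}}. 1. The factor algebra is infinite dimensional in case (a), and has dimension $1-\varepsilon$ in case (b). This settles the matter if either ideal falls under (b). By Lemma \ref{shift}, it remains to show that an isomorphism
$$\varphi:\gu_s/I_\nu\to\gu_{s'}/I_{\nu'},\qquad\nu<\omega^{s-2},\quad\nu'<\omega^{s'-2},$$
can exist only if $s=s'$ and $\nu=\nu'$.

{\em Step 1: $s=s'$, and $\varphi(I_\xi/I_\nu)=I_\xi/I_{\nu'}$ whenever $\omega^{s-2}\leq\xi\leq\delta_s$.}

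By Theorem \ref{ideals}, the ideals of $\gu_s/I_\nu$ form a well-ordered chain whose term in position $\xi$ is $I_{\nu+\xi}/I_\nu$. Since $\nu<\omega^{s-2}$, we have $\nu+\xi=\xi$ for all $\xi\geq\omega^{s-2}$. In particular, the whole algebra is in position $\delta_s$. The same applies to $\gu_{s'}/I_{\nu'}$, and $\varphi$ preserves positions. This gives $\delta_s=\delta_{s'}$, and both assertions follow.

{\em Step 2: $\nu=\nu'$.}

Let $b\in\Phi_s$ be the weight with $|b|=\nu$. By (\ref{pos}), $X_b=p\der_s$ for a monomial $p\in P_{s-2}$. Define weights $c$ and $a$ by $X_c=p\der_{s-1}$ and $X_a=x_{s-1}\der_s$. Then
$$[X_c,X_a]=X_b,\qquad c+a=b,\qquad|c|>|a|=\omega^{s-2}.$$
By Step 1 with $\xi=|c|+1$ and $\xi=|a|+1$, the map $\varphi$ sends the cosets of $X_c$ and $X_a$ to the cosets of elements $u$ and $v$ with $\deg u\leq c$ and $\deg v\leq a$. By (\ref{deg}), $\deg[u,v]\leq b$, that is, $[u,v]\in I_{\nu+1}$. On the other hand, $[u,v]\notin I_{\nu'}$, because $X_b\notin I_\nu$ and $\varphi$ is injective. Hence $\nu'\leq\nu$. The same argument for $\varphi^{-1}$ gives $\nu\leq\nu'$.

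2. Apply statement 1 to the ideal $I'=0$ of $\gu_n$, which has type $(n,0)$. $\Box$

\section{The Lie algebras $\gu_\infty$ and $\hgu_\infty$}

In this section, the corresponding classifications of \cite[Sections 6 and 7]{Bav} are deduced from the two theorems. Let $\mathcal{G}$ be either $\gu_\infty:=\bigoplus_{i\geq1}P_{i-1}\der_i$ or $\hgu_\infty:=\prod_{i\geq1}P_{i-1}\der_i$. Deleting the components with $i>n$ is an epimorphism $\pi_n:\mathcal{G}\to\gu_n$. The algebra $\hgu_\infty$ has the topology in which the ideals $\ker\pi_n$ are a base of neighbourhoods of zero.

\begin{corollary}
\begin{enumerate}
\item The nonzero ideals of $\gu_\infty$, and the nonzero closed ideals of $\hgu_\infty$, are precisely the ideals $\pi_n^{-1}(I_\lambda)$, where $n\geq2$ and $0\leq\lambda\leq\delta_n$.
\item The corresponding factor algebras are the algebras $\gu_n/I_\lambda$, which are classified by Theorem \ref{iso}. None of them is isomorphic to $\mathcal{G}$.
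\end{enumerate}
\end{corollary}

{\it Proof}. 1. The listed ideals are nonzero, and in $\hgu_\infty$ they are open, hence closed. Conversely, let $I$ be a nonzero ideal, closed if $\mathcal{G}=\hgu_\infty$. By Theorem \ref{ideals}, it suffices to find $n$ with $\ker\pi_n\subseteq I$.

For $\gu_\infty$, choose $n\geq2$ with $I\cap\gu_n\neq0$. For every $m>n$, the ideal $I\cap\gu_m$ of $\gu_m$ is not contained in the ideal $N_m:=\bigoplus_{n<i\leq m}P_{i-1}\der_i$. As $\gu_m$ is uniserial, it contains $N_m$. So $\ker\pi_n=\bigcup_mN_m\subseteq I$.

For $\hgu_\infty$, choose $n\geq2$ with $\pi_n(I)\neq0$. In the same way, $\pi_m(I)\supseteq N_m=\pi_m(\ker\pi_n)$ for all $m>n$. So $\ker\pi_n\subseteq\bigcap_m(I+\ker\pi_m)=I$, since $I$ is closed.

2. The first assertion is clear. The algebras $\gu_n/I_\lambda$ are Artinian, whereas the ideals $\ker\pi_n$ of $\mathcal{G}$ descend strictly. $\Box$

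\end{document}
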